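\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\kX}{k\langle X\rangle}
\DeclareMathOperator{\h}{h}

\begin{document}

\title{One Derivation Detects the Inversion Height of the Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a commutative field and let $X$ be a set containing two
distinct letters $x$ and $y$. We give a short proof of the theorem of
Herbera and S\'anchez that $\kX$ has infinite inversion height in the
free field, and hence of Neumann's conjecture on the group algebra of
a free group. We show that every entry of the inverse of the matrix
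$(x^jyx^i)_{0\le i,j<n}$ has inversion height $n$. The tools are one
derivation and linear algebra.

Reutenauer's theorem on generic matrices, on which the earlier proofs
depend, is not used. It follows from the same argument, even over a
skew field of coefficients commuting with the variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a commutative field, $X$ a set with $|X|\ge2$, and $H$ the
free group on $X$, equipped with an order $<$ that makes it an ordered
group. In \cite[p.~215]{Neumann}, B.~H.~Neumann raised the following
conjecture about the Malcev--Neumann series ring $k((H,<))$.

\medskip
\begin{enumerate}
\item[(N)] No fixed number of nested inversions suffices to obtain,
starting from $k[H]$, every element of the skew subfield of $k((H,<))$
that $k[H]$ generates.
\end{enumerate}
\medskip

By a theorem of Lewin \cite{Lewin}, this subfield is the free field
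$D$ on $X$. So (N) amounts to saying that the free algebra $\kX$ has
infinite inversion height in $D$.

The known solution has two stages. Reutenauer \cite{Reutenauer} proved
that the entries of the inverse of a generic $n\times n$ matrix have
height $n$, which settles the case of infinite $X$. His proof relies
on the theory of minimal linear representations in free fields
\cite{CR}. Herbera and S\'anchez \cite{HS} then settled the case of
finite $X$. They write $\kX$, or $k[H]$, as a skew polynomial or skew
Laurent polynomial ring over an algebra on infinitely many free
generators, and they use series expansions to show that heights
survive this extension. This reduces the problem to Reutenauer's
theorem.

Here one argument replaces both stages. It works directly with two
variables and needs no linear representations, normal forms or series
expansions. We use the derivation $\Delta=\partial/\partial y$ from
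$D$ to $D\otimes_kD$. In Section~\ref{sec:width} we measure how far
$\Delta$ is from being strictly triangular on a subspace of $D$. Sums
and products do not increase this \emph{width}. An inversion increases
it by at most one, because of the Leibniz rule
\[
\Delta(uf^{-1})=\Delta(u)f^{-1}+u\,\Delta(f^{-1}),
\]
whose last term stays in a single line as $u$ varies. In
Section~\ref{sec:solution} we check that an entry of
$(x^jyx^i)_{0\le i,j<n}^{-1}$ lies in no subspace of width less than
$n$. This proves the theorem. The same computation gives the exact
heights found in \cite[Theorems~4.5 and~4.6]{HS}.

Section~\ref{sec:other} is not needed for the main result. There we
recover Reutenauer's theorem and extend it to skew fields of
coefficients commuting with the variables; an extension to skew fields
was asked for in the introduction of \cite{HS}. We also explain how to
prove (N) without any theory of free fields. The results of \cite{HS}
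on non-universal fields of fractions and on Lie algebras are not
considered.

Several ingredients are borrowed. The derivation $\Delta$ is
Voiculescu's free difference quotient \cite{Voiculescu}. Its extension
to $D$ is well known \cite{BD,KVV}, and its relation to minimal linear
representations is studied in \cite{Yin}. Proving that a matrix is
invertible by differentiating it between two null vectors is a device
from free probability, cf.\ \cite{MSY}. Stable subspaces are a standard
tool for rational series \cite{BR}. The idea of an invariant that
ignores sums and products and charges one unit for each inversion goes
back to Eggan's work on star height \cite{Eggan} and underlies
\cite{Reutenauer}. Our width is a linear analogue of directed
pathwidth, which bounds Eggan's cycle rank from below \cite{Gruber}.
What seems to be new is to define such an invariant inside $D$ by means
of $\Delta$, and to test it on matrices in two variables.

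\section{Preliminaries}

Rings are associative with $1$, and a \emph{field} need not be
commutative. Until Section~\ref{sec:other}, $k$ is a commutative field
and $X$ is a set, finite or not, containing distinct elements $x$ and
$y$. Tensor products are taken over $k$.

\subsection{The free field and inversion height}\label{sec:free}

An $n\times n$ matrix over a ring is \emph{full} if it is not the
product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. Let
$D$ be the free field on $X$, that is, the universal field of fractions
of $\kX$. We quote two facts about it.
\begin{enumerate}[(F1)]
\item Every full matrix over $\kX$ is invertible over $D$, and every
ring homomorphism from $\kX$ that makes all full matrices invertible
extends uniquely to $D$
\cite[Theorem~7.5.13 and Corollary~7.5.14]{Cohn}.
\item The subfield of $k((H,<))$ generated by $k[H]$ is isomorphic to
$D$, by an isomorphism fixing $\kX$ \cite{Lewin}.
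\end{enumerate}
In particular $\kX\subseteq k[H]\subseteq D$.

For a subring $R$ of $D$, put $D_R(0)=R$, and let $D_R(d+1)$ be the
subring generated by $D_R(d)$ and the inverses of its nonzero elements.
The \emph{inversion height} $\h_R(f)$ of an element $f$ is the least
$d$ with $f\in D_R(d)$. The inversion height of $R$ is \emph{infinite}
if no $D_R(d)$ is a field. When $R$ generates $D$ as a field, this
means that $\h_R$ is unbounded on $D$. Since
$k[H]\subseteq D_{\kX}(1)$, induction on $d$ gives
\begin{equation}\label{eq:compare}
D_{k[H]}(d)\subseteq D_{\kX}(d+1)\qquad(d\ge0).
\end{equation}

\subsection{Derivations}\label{sec:der}

We regard $D\otimes D$ as a $D$-bimodule through
$a(f\otimes g)b=af\otimes gb$. A \emph{derivation} is a $k$-linear map
$\Delta\colon D\to D\otimes D$ with
$\Delta(fg)=\Delta(f)g+f\Delta(g)$. It vanishes on $k$ and satisfies
\begin{equation}\label{eq:inverse}
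\Delta(f^{-1})=-f^{-1}\Delta(f)f^{-1}\qquad(f\ne0).
\end{equation}
Derivations are applied to matrices entry by entry.

\begin{lem}\label{lem:derivation}
Every map $\Delta\colon X\to D\otimes D$ extends to a derivation.
\end{lem}

\begin{proof}
Make $T=D\oplus(D\otimes D)$ into a $k$-algebra by
$(f,\xi)(g,\eta)=(fg,\xi g+f\eta)$. Consider the homomorphism
$\kX\to T$ that sends each $z\in X$ to $(z,\Delta(z))$. The image of a
full matrix is invertible modulo the square-zero ideal $D\otimes D$,
hence invertible. By (F1), the homomorphism extends to $D\to T$. Its
first component is the identity, so its second is a derivation.
\end{proof}

Let $K=k(x)\subseteq D$. From now on, $\Delta$ is a derivation such that
\begin{equation}\label{eq:standing}
\Delta(x)=0\quad\text{and}\quad\Delta(z)\in K\otimes K
\text{ for all }z\in X.
\end{equation}
The main example is $\partial/\partial y$, which sends $y$ to
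$1\otimes1$ and the other variables to $0$. By \eqref{eq:inverse},
$\Delta$ vanishes on $K$, so $\Delta(cf)=c\Delta(f)$ for $c\in K$ and
$f\in D$.

\section{Inversion height and width}\label{sec:width}

By a \emph{subspace} we mean a left $K$-subspace $U$ of $D$. For such
a $U$, the set $D\otimes U$ is a left vector space over $D$, and
$(D\otimes U)g=D\otimes Ug$ for all $g\in D$.

We say that a subspace $U$ has \emph{width at most $d$} if
\begin{enumerate}[(W1)]
\item $1\in U$ and $\Delta(U)\subseteq D\otimes U$;
\item there are subspaces
$0=U_0\subseteq U_1\subseteq\dots\subseteq U_r=U$, and left
$D$-vector spaces $L_1,\dots,L_r\subseteq D\otimes D$ of dimension at
most $d$, such that
\[
\Delta(U_i)\subseteq D\otimes U_{i-1}+L_i\qquad(1\le i\le r).
\]
\end{enumerate}

\begin{prop}\label{prop:width}
Every element of $D_{\kX}(d)$ lies in a subspace of width at most $d$.
\end{prop}

\begin{proof}
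Let $W_d$ be the union of the subspaces of width at most $d$, so that
$W_d\subseteq W_{d+1}$. The result follows by induction on $d$ from the
next three steps.

\smallskip
\noindent\underline{Step 1:} $k\cup X\subseteq W_0$.

For $z\in X$, the chain $0\subseteq K\subseteq K+Kz$ shows, by
\eqref{eq:standing}, that $K+Kz$ has width at most $0$.

\smallskip
\noindent\underline{Step 2:} $W_d$ is a ring.

Let $U$ and $V$ have width at most $d$, with $U_i$ and $L_i$ as in
(W2), and let $g\in V$. For $u\in U$,
\[
\Delta(ug)=\Delta(u)g+u\Delta(g)\in\Delta(u)g+D\otimes V.
\]
Hence $V+Ug$ satisfies (W1), and
\[
\Delta(V+U_ig)\subseteq D\otimes(V+U_{i-1}g)+L_ig .
\]
Continuing the chain of $V$ by
$V+U_1g\subseteq\dots\subseteq V+U_rg$, we see that $V+Ug$ has width at
most $d$. Thus $W_d$ is closed under products. The choice $g=1$ shows
that it is closed under differences.

\smallskip
\noindent\underline{Step 3:} If $0\ne f\in W_d$, then
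$f^{-1}\in W_{d+1}$.

Let $f\in U$, where $U$ has width at most $d$. The subspace $Uf^{-1}$
contains $1$ and $f^{-1}$. For $u\in U$,
\[
\Delta(uf^{-1})=\Delta(u)f^{-1}+u\Delta(f^{-1}),
\]
and $\Delta(f^{-1})\in D\otimes Uf^{-1}$ by \eqref{eq:inverse}. Hence
$Uf^{-1}$ satisfies (W1), and
\[
\Delta(U_if^{-1})\subseteq D\otimes U_{i-1}f^{-1}
+\bigl(L_if^{-1}+D\,\Delta(f^{-1})\bigr).
\]
The space in parentheses has dimension at most $d+1$. So $Uf^{-1}$ has
width at most $d+1$.
\end{proof}

\section{The solution}\label{sec:solution}

We identify the commutative algebra $K\otimes K$ with a subalgebra of
the rational function field $k(s,t)$, by $p(x)\otimes q(x)=p(s)q(t)$.
In the next two results, $M=(m_{ij})_{0\le i,j<n}$ is a matrix over
$D$ such that
\begin{equation}\label{eq:M}
\Delta(m_{ij})=\alpha^i\beta^j,
\end{equation}
where $\alpha\in K\otimes K$ is transcendental over $k(s)$ and
$\beta\in K\otimes K$ is transcendental over $k(t)$. The example to
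keep in mind is $\Delta=\partial/\partial y$ and $m_{ij}=x^jyx^i$, for
which $\Delta(m_{ij})=x^j\otimes x^i=t^is^j$.

\begin{lem}\label{lem:key}
Let $a$ be a nonzero row and $b$ a column, both of length $n$ over $D$,
and let $U$ be a subspace. If $a\Delta(M)b\in D\otimes U$, then all
entries of $b$ lie in $U$.
\end{lem}

\begin{proof}
Suppose not. Choose a left $K$-linear map $\mu\colon D\to K$ that
vanishes on $U$ but not on all the $b_j$. Choose a right $K$-linear map
$\lambda\colon D\to K$ that does not vanish on all the $a_i$. Write
$\lambda(a_i)=p_i(x)$ and $\mu(b_j)=q_j(x)$. The map
$\lambda\otimes\mu\colon D\otimes D\to K\otimes K$ kills $D\otimes U$,
but it sends $a\Delta(M)b$ to
\[
\Bigl(\sum_i p_i(s)\alpha^i\Bigr)\Bigl(\sum_j\beta^jq_j(t)\Bigr).
\]
Both factors are nonzero by the choice of $\alpha$ and $\beta$. This is
a contradiction.
\end{proof}

\begin{prop}\label{prop:lower}
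The matrix $M$ is invertible over $D$, and every entry $f$ of $M^{-1}$
satisfies $\h_{\kX}(f)\ge n$.
\end{prop}

\begin{proof}
If $M$ were singular, there would be a nonzero row $a$ and a nonzero
column $b$ with $aM=0$ and $Mb=0$. Then $0=\Delta(aMb)=a\Delta(M)b$,
contrary to Lemma~\ref{lem:key} with $U=0$.

Let $v$ be the column of $M^{-1}$ that contains $f$. The entries of
$Mv$ lie in $k$, so $\Delta(v)=-M^{-1}\Delta(M)v$. Applying
Lemma~\ref{lem:key} with $a=cM^{-1}$ and $b=v$, we obtain, for every
subspace $V$:
\begin{equation}\label{eq:star}
\text{if $c\Delta(v)\in D\otimes V$ for some row $c\ne0$ over $D$,
then all $v_j\in V$.}
\end{equation}

Suppose that $\h_{\kX}(f)=d<n$. By Proposition~\ref{prop:width}, $f$
lies in a subspace $U$ of width at most $d$. Then
$\Delta(f)\in D\otimes U$, so all $v_j\in U$ by \eqref{eq:star}. Take a
chain as in (W2), and let $i$ be least such that all $v_j\in U_i$. As
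$v\ne0$, we have $i\ge1$. Modulo $D\otimes U_{i-1}$, the $n$ elements
$\Delta(v_j)$ lie in a left $D$-vector space of dimension at most
$d<n$, so they are linearly dependent. By \eqref{eq:star}, all
$v_j\in U_{i-1}$, contrary to the choice of $i$.
\end{proof}

Applied to $(x^jyx^i)$, this already shows that the inversion height
is infinite. The exact heights come from Gaussian elimination.

\begin{lem}\label{lem:upper}
Let $R$ be a subring of $D$, and let $A$ be an $n\times n$ matrix over
$R$ that is invertible over $D$. Then the entries of $A^{-1}$ lie in
$D_R(n)$. If some entry of $A$ is a unit of $R$, they lie in
$D_R(n-1)$.
\end{lem}

\begin{proof}
The case $n=1$ is clear. For $n>1$, permute rows and columns so that
$A=\left(\begin{smallmatrix}e&b\\c&A'\end{smallmatrix}\right)$, where
$e$ is any chosen nonzero entry. The Schur complement
$S=A'-ce^{-1}b$ is invertible of size $n-1$, and the entries of
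$A^{-1}$ lie in the ring generated by $R$, $e^{-1}$ and the entries of
$S^{-1}$. Now $S$ is a matrix over $D_R(1)$, and over $R$ if $e$ is a
unit of $R$. Both claims follow by induction on $n$.
\end{proof}

\begin{theo}\label{theo:main}
Let $k$ be a commutative field and $X$ a set with at least two
elements. Then the embeddings $\kX\hookrightarrow D$ and
$k[H]\hookrightarrow k((H,<))$ have infinite inversion height.

More precisely, let $x,y\in X$ be distinct, and put $z_r=x^ryx^{-r}$,
$w_0=y$ and $w_{r+1}=xw_r-w_rx$. For $n\ge1$, let $M$ be one of the
matrices
\[
(x^jyx^i),\qquad(z_{i+nj}),\qquad(w_{i+nj})\qquad(0\le i,j<n).
\]
Then $M$ is invertible over $D$, and every entry $f$ of $M^{-1}$ has
$\h_{\kX}(f)=n$. For the first two matrices, $\h_{k[H]}(f)=n-1$.
\end{theo}

\begin{proof}
Take $\Delta=\partial/\partial y$. Then $\Delta(z_r)=(s/t)^r$ and
$\Delta(w_r)=(s-t)^r$. So the three matrices satisfy \eqref{eq:M}, with
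$(\alpha,\beta)$ respectively equal to
\[
(t,s),\qquad\bigl(s/t,(s/t)^n\bigr),\qquad\bigl(s-t,(s-t)^n\bigr).
\]
By Proposition~\ref{prop:lower}, $M$ is invertible and
$\h_{\kX}(f)\ge n$.

The third matrix has entries in $\kX$, so Lemma~\ref{lem:upper} gives
$\h_{\kX}(f)=n$. The first two have entries in $H$, so
Lemma~\ref{lem:upper} and \eqref{eq:compare} give
\[
n\le\h_{\kX}(f)\le\h_{k[H]}(f)+1\le n .
\]
Since $n$ is arbitrary, both $\kX$ and $k[H]$ have infinite inversion
height in $D$. By (F2), the same holds for $k[H]$ in $k((H,<))$.
\end{proof}

\section{Other consequences of the argument}\label{sec:other}

The following is \cite[Theorem~2.1]{Reutenauer}.

\begin{coro}\label{coro:generic}
Let $Y$ be a set, and let $M=(y_{ij})_{0\le i,j<n}$ be a matrix whose
entries are distinct elements of $Y$. Then $M$ is invertible over the
free field on $Y$, and every entry of $M^{-1}$ has inversion height $n$
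over $k\langle Y\rangle$.
\end{coro}

\begin{proof}
Let $X=Y\cup\{x\}$ with $x\notin Y$. The inclusion
$k\langle Y\rangle\subseteq\kX$ has a retraction, so it preserves full
matrices. By (F1), the free field on $Y$ is therefore a subfield of
$D$. Define $\Delta$ by $\Delta(y_{ij})=x^j\otimes x^i$ and
$\Delta(z)=0$ for the other $z\in X$. Then \eqref{eq:standing} and
\eqref{eq:M} hold. By Proposition~\ref{prop:lower} and
Lemma~\ref{lem:upper}, $M$ is invertible, and every entry $f$ of
$M^{-1}$ satisfies $n\le\h_{\kX}(f)\le\h_{k\langle Y\rangle}(f)\le n$.
\end{proof}

\begin{prop}
Let $k$ be any field, not necessarily commutative, and let $\kX$ be the
monoid ring over $k$ of the free monoid on $X$. In the universal field
of fractions of $\kX$, every entry of the inverse of
$(x^jyx^i)_{0\le i,j<n}$, or of an $n\times n$ matrix of distinct
variables, has inversion height $n$.
\end{prop}

\begin{proof}
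The ring $\kX$ is still a fir, so (F1) holds
\cite[Chapters~2 and~7]{Cohn}. Let $K$ be the subfield generated by $k$
and $x$, and let derivations be $k$-bimodule maps
$D\to D\otimes_kD$. The prescribed values $0$ and $x^j\otimes x^i$
commute with $k$, so the proof of Lemma~\ref{lem:derivation} yields the
two derivations we need. For both matrices,
$\Delta(m_{ij})=x^j\otimes x^i$.

Only the proof of Lemma~\ref{lem:key} needs a change. Let $k(s,t)$ be
the Ore field of fractions of $k[s,t]$, with $s$ and $t$ central.
Compose $\lambda\otimes\mu$ with the additive map
$K\otimes_kK\to k(s,t)$ given by $p(x)\otimes q(x)\mapsto p(s)q(t)$.
The image of $a\Delta(M)b$ is
$\bigl(\sum_ip_i(s)t^i\bigr)\bigl(\sum_js^jq_j(t)\bigr)$, which is again
nonzero. The proofs of Propositions~\ref{prop:width}
and~\ref{prop:lower}, Lemma~\ref{lem:upper} and
Corollary~\ref{coro:generic} now apply as written.
\end{proof}

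\begin{rem}
Let $k$ be commutative again. In proving Theorem~\ref{theo:main}, we
used (F1) only to construct $\partial/\partial y$. On the subfield $E$
of $F=k((H,<))$ generated by $k[H]$, this derivation can be written
down directly, so (N) requires neither (F1) nor (F2).

For $p,q\in H$, give $p\otimes q$ the degree $pyq\in H$. Let $B$ be the
space of formal sums $\sum c_{p,q}\,p\otimes q$, with $c_{p,q}\in k$,
in which the degrees that occur form a well-ordered set and each occurs
finitely often. Termwise multiplication makes $B$ an $F$-bimodule, for
the same reason that it makes $F$ a ring: a product of two well-ordered
subsets of $H$ is well ordered, and each of its elements has finitely
many factorizations. The bimodule map $F\otimes F\to B$,
$f\otimes g\mapsto f(1\otimes1)g$, is injective, because the
coefficient of $p\otimes q$ in the image is the product of the
coefficients of $p$ in $f$ and of $q$ in $g$.

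As in Fox's free differential calculus \cite{Fox}, the values
$\Delta(y)=1\otimes1$ and $\Delta(z)=0$ for $z\in X\setminus\{y\}$
define a derivation $k[H]\to k[H]\otimes k[H]$. For $g\in H$, the
element $\Delta(g)$ is homogeneous of degree $g$. Hence
$\sum c_gg\mapsto\sum c_g\Delta(g)$ is a derivation $F\to B$. By
\eqref{eq:inverse}, the elements $f\in E$ with
$\Delta(f)\in E\otimes E$ form a subfield. It contains $k[H]$, so it is
$E$. Sections~\ref{sec:width} and~\ref{sec:solution} now apply with $E$
in place of $D$.
\end{rem}

\end{document}
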